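\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\IM}{Im}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf A short proof of an upper bound for the Nevanlinna\\[2mm]
matrix of an indeterminate moment sequence}\\[6mm]
{\small\textbf{Abstract:}
Pruckner, Reiffenstein and Woracek bounded the growth of the Nevanlinna matrix of an
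indeterminate Hamburger moment problem in terms of the lengths and angles of the associated
canonical system. We give a short proof of their theorem, with the constant $5$ in place of $9$.
It consists in multiplying out the transfer matrices and majorising $|\sin(\phi_i-\phi_j)|$ by a
product $\alpha_i\beta_j$. Their explicit bounds for regularly varying data follow directly and
under fewer hypotheses. We also include a proof of their sharpness result.}
\end{flushleft}

\section{Introduction}

A sequence $(s_n)_{n=0}^\infty$ is an \emph{indeterminate moment sequence} if more than one
positive measure $\mu$ on $\mathbb R$ satisfies $s_n=\int t^n\dd\mu(t)$ for all $n$. These
measures are then parameterised by means of an entire $2\times2$-matrix function $W$, the
\emph{Nevanlinna matrix}, see \cite{Akh}. The size of
\[
	M(R):=\max_{|z|=R}\|W(z)\|
\]
governs the density of the eigenvalues of the associated Jacobi operators.

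By a theorem of M.~Riesz, $\log M(R)=o(R)$. Berg and Szwarc \cite{BS14} expressed the order and
type of $W$ through the coefficients of the orthonormal polynomials. Romanov \cite{Rom} estimated
the order of a canonical system by cutting it into pieces and conjugating each piece with a
suitable matrix. His method was applied to moment problems in \cite{PRoW} and refined in
\cite{PW}. On this basis Pruckner, Reiffenstein and Woracek proved a general bound for
$\log M(R)$ \cite[Theorem~2.2]{PRW}, evaluated it for regularly varying data
\cite[Theorem~4.6]{PRW}, and showed that it is attained for regular data with fast decay
\cite[Theorem~5.3]{PRW}. More recently, Langer, Reiffenstein and Woracek \cite{LRW} determined the
growth along the imaginary axis up to constants, using considerably deeper estimates for Weyl
coefficients. See \cite{Rei1,Rei2} for applications to moment problems and \cite{RW} for a survey.

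In this paper we reprove the three quoted theorems of \cite{PRW}. The general bound is
Theorem~\ref{main}. Its original proof uses a family of rotation--dilation matrices, three norm
formulae for them from \cite{PW}, a change of basis between any two consecutive intervals, and a
separate Gr\"onwall argument for the tail. We replace all of these by one observation,
Lemma~\ref{key}: each term in the expansion of the matrix product contains a chain of sines, and
a majorant of the form $\alpha_i\beta_j$ decouples the chain. What remains is scalar and needs only
the triangle and Cauchy--Schwarz inequalities.

The explicit bounds are Theorem~\ref{rv}. We obtain them without the analysis of the remainder
term in \cite[\S3]{PRW}, without solving the minimisation problem of \cite[Theorem~4.1]{PRW}, and
without smoothing the data; those auxiliary results are neither used nor reproved. Sharpness is
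Theorem~\ref{sharp}. The only external results used in our proofs are the facts on regular
variation stated in the appendix, and Section~2 does not need even these.

Several ingredients are borrowed. The division of the indices into three ranges, the values given
to the free parameters, and the cut-off points in Section~3 come from \cite{PRW}.
Proposition~\ref{free} is a close relative of \cite[Lemmas~2.8 and~2.10]{PRW}; it is the
derivation that differs. Transfer matrices have been multiplied out before, notably for symmetric
moment problems by Berg and Szwarc \cite{BS17} and Bochkov \cite{Boc}. Lemma~\ref{low} is a form of
the known estimate by leading coefficients of orthonormal polynomials, cf.\ \cite{BS14,PRoW,PW}.

\subsection*{Hamburger Hamiltonians and their monodromy matrices}

Throughout, $(l_j)_{j=1}^\infty$ is a summable sequence of positive numbers, the \emph{lengths},
and $(\phi_j)_{j=1}^\infty$ is a real sequence, the \emph{angles}. We write
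\[
	J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
	\xi_j:=\binom{\cos\phi_j}{\sin\phi_j},\quad
	x_j:=\sum_{i=1}^jl_i,\quad
	\sigma_j:=|\sin(\phi_{j+1}-\phi_j)|,
\]
and note that
\begin{equation}\label{sine}
	\xi_i^TJ\xi_j=\sin(\phi_i-\phi_j).
\end{equation}
The \emph{Hamburger Hamiltonian} $H$ with these parameters equals $\xi_j\xi_j^T$ on
$[x_{j-1},x_j)$. Its \emph{monodromy matrix} $W_H(z)$ is the value at $t=x_\infty$ of the solution
of $\frac{\partial}{\partial t}W(t;z)J=zW(t;z)H(t)$, $W(0;z)=I$. Since $\xi_j^TJ\xi_j=0$, this
means that
\begin{equation}\label{prod}
	W_H(z)=\lim_{m\to\infty}W_1(z)\cdots W_m(z),\qquad W_j(z):=I-zl_j\xi_j\xi_j^TJ.
\end{equation}
Up to the signs and positions of its entries, every Nevanlinna matrix is of this form \cite{Kac}.
From now on $M(R):=\max_{|z|=R}\|W_H(z)\|$, with the spectral norm.

\subsection*{Notation}

We use $f\lesssim g$ for an inequality that holds up to a positive constant factor, $f\asymp g$
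for $f\lesssim g\lesssim f$, and $f\sim g$ for $f/g\to1$ at infinity. ``Locally'' means on each
compact set. Matrix products are ordered by increasing index.

\section{A general bound for the monodromy matrix}

The bound is expressed through majorants $d_l$ and $d_\phi$ of $l_j$ and $\sigma_j$. The following
quantities are those of \cite[Definition~2.1]{PRW}, where $k$ and $h$ are written as suprema.

\begin{definition}\label{def}
For measurable $d_l,d_\phi\colon[1,\infty)\to(0,\infty)$ and $R>0$ set $v:=d_l/d_\phi$ and
\[
	k(R):=\inf\{s\ge1\mid R(d_ld_\phi)(s)<2\},\qquad
	h(R):=\inf\{s\ge1\mid Rv(s)<1\},
\]
with $\inf\emptyset:=\infty$. If $d_\phi\le1$, then $k(R)\le h(R)$, and we set
\[
	g(s,R):=\begin{cases}
	\log\big(R(d_ld_\phi)(s)\big)&\text{if }1\le s<k(R),\\
	\big(R(d_ld_\phi)(s)\big)^{1/2}&\text{if }k(R)\le s<h(R),\\
	Rd_l(s)&\text{if }h(R)\le s,
	\end{cases}
	\qquad G(t,R):=\int_1^tg(s,R)\dd s.
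\]
\end{definition}

\begin{theorem}\label{main}
Let $\psi\in\mathbb R$, and let $d_l,d_\phi,c_l,c_\phi\colon[1,\infty)\to(0,\infty)$ be
nonincreasing with $d_\phi\le1$ and $c_\phi\le c_l$. Suppose that, for all $j,N\in\mathbb N$,
\[
	l_j\le d_l(j),\quad \sigma_j\le d_\phi(j),\quad
	\sum_{i>N}l_i\le c_l(N),\quad \sum_{i>N}l_i\sin^2(\phi_i-\psi)\le c_\phi(N).
\]
For $t\ge1$ and $R\ge2/(d_ld_\phi)(1)$ put $N:=\lceil t\rceil$,
$n:=\min\{N,\lfloor h(R)\rfloor\}$, and
\[
	L(t,R):=1+\log^+R+\log^+\frac{c_l(N)}{c_\phi(N)}+\log^+v(1)+\log^+v(n)
	+\sum_{j=1}^{n-1}\Big|\log\frac{v(j+1)}{v(j)}\Big|.
\]
Then
\begin{equation}\label{bound}
	\log M(R)\le3\,G(t,R)+2R(c_lc_\phi)^{1/2}(t)+\tfrac72L(t,R).
\end{equation}
In particular,
\[
	\log M(R)\le5\inf_{t\ge1}\Big(\max\big\{G(t,R),R(c_lc_\phi)^{1/2}(t)\big\}+L(t,R)\Big).
\]
\end{theorem}

\noindent
With $9$ in place of $5$, the last inequality is \cite[Theorem~2.2]{PRW}.

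\subsection{Proof of Theorem~\ref{main}}

\begin{lemma}\label{key}
Let $X\subseteq\mathbb N$ be finite and $\kappa\in(0,1]$. Suppose that the positive numbers
$\alpha_j,\beta_j$, $j\in X$, satisfy $\alpha_i\beta_j\ge\kappa$ for all $i,j$, and
$\alpha_i\beta_j\ge|\sin(\phi_i-\phi_j)|$ for $i<j$. Then
\[
	\Big\|\prod_{j\in X}W_j(z)\Big\|\le\frac1\kappa\prod_{j\in X}\big(1+|z|l_j\alpha_j\beta_j\big).
\]
\end{lemma}

\begin{proof}
Multiply out the product on the left. By \eqref{sine}, a nonempty subset $\{j_1<\dots<j_p\}$ of
$X$ contributes
\[
	(-z)^p\,l_{j_1}\cdots l_{j_p}\prod_{r=1}^{p-1}\sin(\phi_{j_r}-\phi_{j_{r+1}})
	\cdot\xi_{j_1}\xi_{j_p}^TJ.
\]
The last matrix has norm $1$, and the modulus of the product of sines is at most
\[
	\prod_{r=1}^{p-1}\alpha_{j_r}\beta_{j_{r+1}}
	=\frac1{\alpha_{j_p}\beta_{j_1}}\prod_{r=1}^p\alpha_{j_r}\beta_{j_r}
	\le\frac1\kappa\prod_{r=1}^p\alpha_{j_r}\beta_{j_r}.
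\]
The empty set contributes $I$, of norm $1\le1/\kappa$. Now sum over all subsets.
\end{proof}

\noindent
The sine of $\phi_i-\phi_j$ can be bounded by adding up the steps from $i$ to $j$, by $1$, or by
comparing both angles with a fixed one. We use these three bounds on three ranges of indices.

\begin{proposition}\label{free}
Let $1\le n\le N$, $\eps_0:=1$, $\eps_1,\dots,\eps_n>0$, $\eta\in(0,1]$ and $\psi\in\mathbb R$.
Then, for $R>0$,
\begin{equation}\label{three}
\begin{aligned}
	\log M(R)\le{}&\sum_{j=1}^n\Big[\log(1+Rl_j\eps_j)+\log\Big(1+\frac{\sigma_j}{\eps_j}\Big)
		+\log^+\frac{\eps_{j-1}}{\eps_j}\Big]\\
	&+\sum_{j=n+1}^N\log(1+Rl_j)\\
	&+\log\frac1\eta+R\sum_{j>N}l_j\Big(\eta+\frac{\sin^2(\phi_j-\psi)}\eta\Big).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Cut the finite products in \eqref{prod} after the indices $n$ and $N$. We apply Lemma~\ref{key}
to each of the three factors and obtain the three lines of \eqref{three}. Recall that
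$|\sin(x+y)|\le|\sin x|+|\sin y|$.

\smallskip\noindent$\triangleright$ \emph{Range $j\le n$.}
Put $\sigma_0:=0$ and, for $0\le j\le n$,
\[
	A_j:=\prod_{m=0}^{j-1}\Big(1+\frac{\sigma_m}{\eps_m}\Big)
	\max\Big\{1,\frac{\eps_m}{\eps_{m+1}}\Big\},\qquad
	\alpha_j:=\frac1{A_j},\qquad\beta_j:=\eps_jA_j.
\]
Then $A_j$ is nondecreasing, $A_0=\beta_0=1$, and $\beta_{m+1}\ge\beta_m+\sigma_mA_m$. Hence
$\alpha_i\beta_j\ge1/A_n=:\kappa$ for all $i,j$, and
$\alpha_i\beta_j\ge\sigma_i+\dots+\sigma_{j-1}\ge|\sin(\phi_i-\phi_j)|$ for $i<j$.

\smallskip\noindent$\triangleright$ \emph{Range $n<j\le N$.}
Take $\alpha_j=\beta_j=\kappa:=1$.

\smallskip\noindent$\triangleright$ \emph{Range $j>N$.}
With $\tau_j:=|\sin(\phi_j-\psi)|$ take $\alpha_j=\beta_j:=(\eta+\tau_j^2/\eta)^{1/2}$ and
$\kappa:=\eta$. By Cauchy--Schwarz, $|\sin(\phi_i-\phi_j)|\le\tau_i+\tau_j\le\alpha_i\beta_j$.
In the resulting bound use $\log(1+x)\le x$.
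\end{proof}

\noindent
It remains to insert the majorants and to compare a sum with an integral.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $q(s):=(R(d_ld_\phi)(s))^{1/2}$ and $P:=Rv(1)$. Then $q(s)^2\le Rd_l(s)\le P$, and
$P\ge q(1)^2\ge2$. Apply Proposition~\ref{free} with
\[
	\eps_j:=(Rv(j))^{-1/2},\qquad\eta:=\big(c_\phi(N)/c_l(N)\big)^{1/2}.
\]
Both $Rl_j\eps_j$ and $\sigma_j/\eps_j$ are at most $q(j)$, and so
\begin{equation}\label{ins}
	\log M(R)\le\sum_{j=1}^Ne_j+2R(c_lc_\phi)^{1/2}(t)
	+\frac12\Big[\log P+\sum_{j=1}^{n-1}\log^+\frac{v(j+1)}{v(j)}
	+\log\frac{c_l(N)}{c_\phi(N)}\Big],
\end{equation}
where $e_j:=2\log(1+q(j))$ for $j\le n$, and $e_j:=\log(1+Rd_l(j))$ for $j>n$.

Let $1<j<N$ with $j\ne n+1$. We claim that $e_j\le3g(s,R)$ for $s\in(j-1,j)$.
If $j\ge n+2$, then $s>h(R)$ and $e_j\le Rd_l(s)=g(s,R)$. If $j\le n$, then $s<h(R)$ and
$e_j\le2\log(1+q(s))$. For $s\ge k(R)$ this is at most $2q(s)=2g(s,R)$. For $s<k(R)$ it is at most
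$6\log q(s)=3g(s,R)$, because $q(s)^2\ge2$ implies $1+q(s)\le q(s)^3$.

These intervals $(j-1,j)$ lie in $[1,t]$, so the corresponding $e_j$ sum to at most $3G(t,R)$.
At most three indices are left, and for each of them $e_j\le2\log(1+\sqrt P)\le\log(3P)$. Thus
\[
	\sum_{j=1}^Ne_j\le3G(t,R)+3\log3+3\log P.
\]
Since $3\log3<\frac72$ and $\log P\le\log^+R+\log^+v(1)$, the bound \eqref{bound} follows from
\eqref{ins}.
\end{proof}

\section{Regularly varying majorants}

We turn to explicit bounds. The tail of $H$ will be measured by
\[
	\Theta(N):=\min_{\psi\in\mathbb R}
	\Big(\sum_{j>N}l_j\cdot\sum_{j>N}l_j\sin^2(\phi_j-\psi)\Big)^{1/2}\le\sum_{j>N}l_j.
\]

\begin{theorem}\label{rv}
Let $d_l,d_\phi,C$ be regularly varying with indices $-\delta_l,-\delta_\phi,\gamma$, where
$\delta:=\delta_l+\delta_\phi>0$, $\gamma\ge0$, and $d_l\asymp1\asymp d_\phi$ locally. Put
$D:=1/(d_ld_\phi)$, and suppose that, for large $j$ and $N$,
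\[
	l_j\lesssim d_l(j),\qquad\sigma_j\lesssim d_\phi(j),\qquad\Theta(N)\lesssim1/C(N).
\]
In each of the following cases $\log M(R)\lesssim B(R)$ for large $R$, and $B$ is regularly
varying with the stated index $\rho>0$. In particular, the order of $W_H$ is at most $\rho$.
\begin{itemize}
\item[\fbox{\rm A}] Case $D(t)\lesssim tC(t)$. With $\alpha:=4\sup_{t\ge1}\frac{D(t)}{tC(t)}$ and
	$f(t):=tC(t)\log\big[\alpha\frac{tC(t)}{D(t)}\big]$,
	\[
		B(R):=\frac R{C(f^-(R))},\qquad\rho=\frac1{1+\gamma}.
	\]
\item[\fbox{\rm B}] Case $\int_1^\infty D^{-1/2}<\infty$, where in addition $\gamma>0$ or the
	sequence $d_\phi(j)/d_l(j)$ is $\asymp$ to a nondecreasing one:
	\[
		B(R):=R^{1/2}\int_{k(R)}^\infty D(s)^{-1/2}\dd s,\qquad\rho=\frac1\delta.
	\]
\item[\fbox{\rm C}] Case $\int_1^\infty D^{-1/2}=\infty$ and $(\delta,\gamma)\ne(2,0)$. With
	$f_1(t):=\big(C(t)\int_1^tD^{-1/2}\big)^2$,
	\[
		B(R):=\frac R{C(f_1^-(R))},\qquad\rho=\frac{2-\delta+\gamma}{2-\delta+2\gamma}.
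	\]
\item[\fbox{\rm D}] Case $\int_1^\infty D^{-1/2}=\infty$, $\int_1^\infty d_l<\infty$ and
	$\delta_l>\delta_\phi$:
	\[
		B(R):=R^{1/2}\int_1^{h(R)}D(s)^{-1/2}\dd s+R\int_{h(R)}^\infty d_l(s)\dd s,\qquad
		\rho=\frac{1-\delta_\phi}{\delta_l-\delta_\phi}.
	\]
\end{itemize}
\end{theorem}

\begin{remark}
The choice $C:=(c_lc_\phi)^{-1/2}$ gives the four rows of the table in \cite[Theorem~4.6]{PRW}.
That theorem also assumes that the majorants are asymptotically monotone and, in the last three
rows, that $tC(t)$ satisfies certain inequalities with $D(t)$ and $1/d_l(t)$. These assumptions are
not needed.
\end{remark}

\subsection{Proof of Theorem~\ref{rv}}

After enlarging constants, the bounds for $l_j$ and $\sigma_j$ hold for all $j$. Set
\[
	S(N,R):=\sum_{j=1}^N\log\Big(1+\sqrt{R/D(j)}\Big).
\]

\begin{lemma}\label{rvlem}
Uniformly for $N\ge2$ and large $R$ we have
\begin{align}
	\log M(R)&\lesssim S(N,R)+R\,\Theta(N)+\log R+\log N,\label{rv1}\\
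	S(N,R)&\lesssim\min\Big\{N\log\Big(2+\frac R{D(N)}\Big),\
	R^{1/2}\int_1^ND(s)^{-1/2}\dd s\Big\}.\label{rv2}
\end{align}
If $d_\phi(j)/d_l(j)$ is $\asymp$ to a nondecreasing sequence, the term $\log N$ in \eqref{rv1}
can be omitted.
\end{lemma}

\begin{proof}
We use Proposition~\ref{free}. Let $\psi$ attain the minimum in $\Theta(N)$, call the two sums
occurring there $a$ and $b$, and take $\eta:=\max\{\sqrt{b/a},1/R\}$. The last line of
\eqref{three} is then at most $\log R+a+2R\,\Theta(N)$, and $a\le x_\infty$. Any choice
$\eps_j\asymp(Rv(j))^{-1/2}$ gives
\begin{equation}\label{bal}
	Rl_j\eps_j\lesssim\sqrt{R/D(j)},\qquad\sigma_j/\eps_j\lesssim\sqrt{R/D(j)},\qquad
	\log^+(\eps_0/\eps_1)\lesssim\log R.
\end{equation}
Take $n:=N$ and $\eps_j:=(Rv(2^m))^{-1/2}$ for $2^m\le j<2^{m+1}$. By (R1) this is such a choice,
and $\eps_1,\dots,\eps_N$ changes its value at most $\log_2N$ times, each time by a bounded
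factor. This proves \eqref{rv1}.

If $v(j)\asymp v_j$ with $v_j$ nonincreasing, take instead $\eps_j:=(Rv_j)^{-1/2}$, and let $n$ be
the largest index in $\{1,\dots,N\}$ with $\eps_n\le1$. Then $\log^+(\eps_{j-1}/\eps_j)=0$ for
$j\ge2$. For $j>n$ we have $Rl_j\le Rl_j\eps_j$, so \eqref{bal} also covers the second line of
\eqref{three}. No term $\log N$ arises.

By (R1), $1+\sqrt{R/D(j)}\lesssim(N/j)^\delta(2+R/D(N))$ for $j\le N$. Since
$\sum_{j\le N}\log(N/j)\le N$, the first bound in \eqref{rv2} follows. The second follows from
$\log(1+x)\le x$ and (R1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rv}]
We choose $N=N(R)$ in Lemma~\ref{rvlem}. The index of $B$ is read off from (R2), (R3) and the
indices noted below. It is positive in each case, so the logarithms in \eqref{rv1} are negligible
whenever $N$ is bounded by a power of $R$.

\smallskip\noindent\fbox{A}\
The function $x(t):=\alpha tC(t)/D(t)$ is regularly varying and at least $4$. Hence $\log x$ is
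slowly varying and $f$ has index $1+\gamma$. Take $N:=\lceil f^-(R)\rceil$. Then $f(N)\asymp R$,
that is, $R/D(N)\asymp x(N)\log x(N)$. Therefore
\[
	S(N,R)\lesssim N\log x(N)=\frac{f(N)}{C(N)}\asymp B(R),\qquad
	R\,\Theta(N)\lesssim\frac R{C(N)}\asymp B(R).
\]

\smallskip\noindent\fbox{B}\
By (R3), $k$ has index $1/\delta$ and $D(k(R))\asymp R$. In particular,
$B(R)\ge R^{1/2}\int_{k(R)}^{2k(R)}D^{-1/2}\asymp k(R)$. With $K:=\lceil k(R)\rceil$ we get, for
all $N$,
\[
	S(N,R)\le S(K,R)+R^{1/2}\sum_{j>K}D(j)^{-1/2}\lesssim K+B(R)\lesssim B(R).
\]
If $\gamma>0$, take $N:=\lceil R^{2/\gamma}\rceil$, so that $R\,\Theta(N)\lesssim1$. Otherwise
\eqref{rv1} holds without $\log N$, and we let $N\to\infty$, so that $\Theta(N)\to0$.

\smallskip\noindent\fbox{C}\
Here $\delta\le2$, and $f_1$ has index $2-\delta+2\gamma>0$. For $N:=\lceil f_1^-(R)\rceil$ we have
\[
	S(N,R)\lesssim\frac{R^{1/2}f_1(N)^{1/2}}{C(N)}\asymp B(R),\qquad
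	R\,\Theta(N)\lesssim\frac R{C(N)}\asymp B(R).
\]

\smallskip\noindent\fbox{D}\
Again $\delta\le2$, so $\delta_\phi<1$, and $h$ has index $1/(\delta_l-\delta_\phi)$. Take
$N:=\lceil h(R)\rceil$. Up to constants, the first summand of $B(R)$ bounds $S(N,R)$, and the
second bounds $R\sum_{j>N}l_j\ge R\,\Theta(N)$.
\end{proof}

\section{A matching bound from below}

Finally we recover \cite[Theorem~5.3]{PRW}.

\begin{theorem}\label{sharp}
Let $d_l,d_\phi$ be regularly varying with $d_l\asymp1\asymp d_\phi$ locally, and suppose that
$D:=1/(d_ld_\phi)$ has index $\delta>2$. If $l_j\asymp d_l(j)$ and $\sigma_j\asymp d_\phi(j)$ for
large $j$, then $\log M(R)\asymp D^-(R)$ for large $R$. In particular, $W_H$ has order $1/\delta$.
\end{theorem}

\begin{lemma}\label{low}
For $R>0$ and $n\in\mathbb N$ we have $M(R)\ge(Rl_n)^{1/2}\prod_{j=1}^{n-1}Rl_j\sigma_j$.
\end{lemma}

\begin{proof}
For a row $y=(y',y'')\in\mathbb C^2$ put $\omega(y):=\IM(\overline{y'}y'')\le\|y\|^2$. For real
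columns $\xi,\zeta$ we have
\begin{equation}\label{om}
	\IM\big(\overline{y\xi}\cdot y\zeta\big)=\det(\xi,\zeta)\,\omega(y).
\end{equation}
Let $y_0:=\xi_1^T$, $y_j:=y_{j-1}W_j(\mathrm iR)$ and $u_j:=y_{j-1}\xi_j=y_j\xi_j$, so that
$\omega(y_0)=0$ and $u_1=1$. Since $y_jJ\xi_j=y_{j-1}J\xi_j+\mathrm iRl_ju_j$, formula \eqref{om}
for the pair $\xi_j,J\xi_j$ gives $\omega(y_j)=\omega(y_{j-1})+Rl_j|u_j|^2$. For the pair
$\xi_j,\xi_{j+1}$ it then gives
\[
	|u_j|\,|u_{j+1}|\ge\sigma_j\omega(y_j)\ge Rl_j\sigma_j|u_j|^2.
\]
Thus $|u_{j+1}|\ge Rl_j\sigma_j|u_j|$. Finally,
$M(R)^2\ge\lim_{j\to\infty}\omega(y_j)\ge Rl_n|u_n|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
By (R3), $k(R)\asymp D^-(R)$. The choice $\psi:=\phi_N$ shows that
\[
	\Theta(N)\le\Big(\sum_{j>N}l_j\Big)\min\Big\{1,\sum_{j\ge N}\sigma_j\Big\}.
\]
One of $d_l,d_\phi$ has index less than $-1$, so $\Theta(N)\lesssim N^{-\gamma}$ for some
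$\gamma>0$. Case \fbox{B} of Theorem~\ref{rv} and (R2) yield
$\log M(R)\lesssim R^{1/2}k(R)D(k(R))^{-1/2}\asymp k(R)$.

Changing finitely many angles multiplies $W_H$ by a polynomial matrix with determinant $1$, and so
changes $\log M(R)$ by $O(\log R)$. For the lower bound we may therefore assume that no $\sigma_j$
vanishes. Then $l_j\sigma_j\ge c/D(j)$ for all $j$ and some $c>0$. With $n:=\lceil k(cR)\rceil$ we
have $Rl_j\sigma_j\ge2$ for $j<n$, and $|\log l_n|=O(\log R)$ by (R1). Lemma~\ref{low} gives
$\log M(R)\ge(n-1)\log2-O(\log R)\gtrsim k(R)$.
\end{proof}

\appendix
\section*{Appendix A.\quad Facts about regular variation}

A measurable function $a\colon[1,\infty)\to(0,\infty)$ is \emph{regularly varying} with
\emph{index} $\rho$ if $a(\lambda t)/a(t)\to\lambda^\rho$ as $t\to\infty$ for each $\lambda>0$, and
\emph{slowly varying} if moreover $\rho=0$. The following statements are taken from \cite{BGT}. We
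formulate them for $a\asymp1$ locally. Every regularly varying function has this property on some
half-line, so in general they hold with $[1,\infty)$ replaced by that half-line.

\begin{itemize}
\item[(R1)] \emph{Potter bounds} (Theorem~1.5.6). For each $\eps>0$,
	\[
		(t/s)^{\rho-\eps}\lesssim a(t)/a(s)\lesssim(t/s)^{\rho+\eps},\qquad1\le s\le t.
	\]
	In particular $a(t)\asymp a(s)$ for $s\le t\le2s$. Up to constants, one may thus round
	arguments and replace sums by integrals.
\item[(R2)] \emph{Karamata's theorem} (Propositions~1.5.8--1.5.10). If $\int_1^\infty a=\infty$,
	then $\rho\ge-1$ and $\int_1^ta$ is regularly varying with index $\rho+1$. Otherwise
	$\rho\le-1$ and $\int_t^\infty a$ is regularly varying with index $\rho+1$. If $\rho<-1$, then
	$\int_t^\infty a\asymp ta(t)$.
\item[(R3)] \emph{Inversion and composition} (Theorem~1.5.12, Proposition~1.5.7). If $\rho>0$,
	there is a regularly varying function $a^-$ with index $1/\rho$, unique up to $\sim$, such that
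	$a(a^-(R))\sim a^-(a(R))\sim R$. One choice is $a^-(R)=\inf\{t\ge1\mid a(t)>R\}$. Indices add
	under products, and they multiply under composition if the inner function tends to infinity.
	The index of a sum is the larger of the two indices.
\end{itemize}

\end{document}
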